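\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CalP}{\mathcal{P}}
\newcommand{\Pbar}{\overline{\mathcal{P}}}
\newcommand{\CalE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Characters and real-rootedness]{Characters and real-rootedness for De~Concini-Procesi compactifications of reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Henderson found a plethystic recursion for the graded character of the wreath product $G(r,1,n)$ on the cohomology of its minimal wonderful compactification. We solve this recursion, writing each character value as a single coefficient of an explicit series. We then locate the zeros of the value at the identity, which is the Poincar\'e polynomial. Our main result is that, for every irreducible complex reflection group, this polynomial has only simple negative real zeros. This extends the theorem of B\'erczi and Kiem for the symmetric groups. The proof rests on a contour integral which is shown never to vanish, using completely monotone functions.
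\end{abstract}
\maketitle

\section*{Introduction}
Let $W$ be an irreducible complex reflection group acting on a vector space $V$ of dimension $\ell$, and let $\M_W\subseteq\Pp(V)$ be the complement of the reflecting hyperplanes. Call an intersection $X$ of these hyperplanes \emph{irreducible} if the parabolic subgroup fixing it is irreducible. The closure $\Mbar_W$ of $\M_W$ in $\prod_X\Pp(V/X)$, where $X$ runs over the irreducible intersections, is the minimal \emph{wonderful compactification} of De Concini and Procesi \cite{dp}. It is a smooth projective $W$-variety of dimension $\ell-1$ with no odd cohomology. For $w\in W$ we consider the graded trace
\[ P_w(q):=\sum_k\mathrm{tr}(w,H^{2k}(\Mbar_W,\C))\,q^k. \]
When $w=1$ this is the \emph{Poincar\'e polynomial}, which we write as $P_W(q)$.

For the wreath products $W(r,n)=\mu_r\wr S_n=G(r,1,n)$ with $r\geq2$, the main theorem of Henderson's paper \cite{hen} determines the $P_w$ recursively. It expresses them through the graded traces for $r=1$, where the variety is the moduli space $\Mbar_{0,n+1}$, and these in turn are given by a recursion of Ginzburg and Kapranov. Pagaria and Scognamiglio \cite{ps} have reproved that theorem and extended it to type $D$.

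The recursions involve cancellation, and it is hard to read off from them what the polynomials look like. Aluffi, Chen and Marcolli \cite{acm} conjectured that $P_W$ is real-rooted in type $A$, and B\'erczi and Kiem \cite{bk} proved this. In type $B$, Ferroni, Pagaria and Vecchi \cite{fpv} proved the weaker property of $\gamma$-positivity. For wonderful compactifications in general, $\gamma$-positivity is known for large classes of building sets \cite{cfl}, but for arbitrary matroids and building sets even log-concavity can fail \cite{efmpv}.

In this paper we first replace Henderson's recursion by a closed formula for every $P_w$ (Theorem \ref{charthm}). We then show that the Poincar\'e polynomial of $W(r,n)$ is real-rooted for all $r$ and $n$, and count its zeros in any interval up to a bounded error (Theorem \ref{wreaththm}). Our main result (Theorem \ref{mainthm}) is that $P_W$ is real-rooted for every $W$.

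Notation is fixed in \S1, the results are stated in \S2, and \S3 illustrates them. The character formula is proved in \S4. In \S5 we write the value of the Poincar\'e polynomial at a negative number as the imaginary part of an explicit $n$th power times an integral. The heart of the paper is \S\S6--7, where we confine the argument of this integral to an interval independent of $n$. The rotation of the $n$th power then produces all the zeros, as we show in \S8. Type $D$ and the exceptional groups are treated in \S9.

Counting real zeros by following a phase is a familiar device; see for instance \cite{ft}. Our contour passes through the branch point which Choi and Kiem \cite{ck} used, near $q=1$, for asymptotics in type $A$.

\tableofcontents

\section{Plethysm and Poincar\'e Polynomials}
We use the conventions of \cite[\S\S1--2]{hen}. Let $\Aa_r$ be the ring of power series over $\C[q]$ in variables $p_i(\zeta)$ of degree $i$, for $i\geq1$ and $\zeta\in\mu_r$. In $\Aa_1$ the $p_i=p_i(1)$ are the power sums, and $h_k$ denotes the complete symmetric function. If $w\in W(r,n)$ has $m_i(\zeta)$ cycles of length $i$ and type $\zeta$, put
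\[ p_w=\prod_{i,\zeta}p_i(\zeta)^{m_i(\zeta)},\qquad z_w=\prod_{i,\zeta}m_i(\zeta)!\,(ri)^{m_i(\zeta)}. \]
The graded traces are collected in the series
\[ \Pbar(r):=\sum_w P_w(q)\,p_w/z_w\in\Aa_r, \]
summed over the conjugacy classes of all $W(r,n)$ with $n\geq1$. For $r=n=1$ the compactification is taken to be a point. The series $\CalP(r)$ is defined in the same way from the open varieties $\M=\M_{W(r,n)}$, with $P_w$ replaced by $\sum_k(-1)^k\mathrm{tr}(w,H^k_c(\M))q^{k-\dim\M}$.

Let $g\in\Aa_1$ have no constant term. Then $p_i(\zeta)\circ g$ is obtained from $g$ by the substitutions $q\mapsto q^i$ and $p_j\mapsto p_{ij}(\zeta^j)$. The \emph{plethysm} $f\circ g$, for $f\in\Aa_r$, is obtained from $f$ by substituting $p_i(\zeta)\circ g$ for each $p_i(\zeta)$. This operation is associative. When all variables but $p_1(1)$ are set to zero, it becomes composition of power series.

We abbreviate $P_{W(r,n)}$ to $P_{r,n}$. By Poincar\'e duality, $P_W$ is palindromic of degree $\ell-1$, with constant term $1$. Hence it has a unique expansion
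\[ P_W(q)=\sum_i\gamma_i\,q^i(1+q)^{\ell-1-2i},\qquad\gamma_0=1. \]
It is called \emph{$\gamma$-positive} if all $\gamma_i\geq0$.

\section{Statement of Results}
Our starting point is the following result, \cite[Theorems 2.3 and 2.4]{hen}. The first assertion is due to Ginzburg and Kapranov, and the second to Henderson.

\begin{theorem}\label{henthm}
The series $\Pbar(1)$ and $p_1-\CalP(1)$ are plethystic inverses. For $r\geq2$ we have $1+\Pbar(r)=(1-\CalP(r)\circ\Pbar(1))^{-1}$.
\end{theorem}

To solve these equations, we introduce
\[ Z:=h_1-\sum_{k\geq3}(q+\dots+q^{k-2})h_k,\qquad
Z':=\frac{\partial Z}{\partial p_1}=1-\sum_{k\geq2}(q+\dots+q^{k-1})h_k, \]
\[ \CalE(r):=(q-1)\Big/\Bigl(q-\exp\sum_{i,\zeta}\frac{q^i-1}{ri}\,p_i(\zeta)\Bigr). \]

\begin{theorem}\label{charthm}
Let $r\geq2$. Then $(1+\Pbar(r))\circ Z=\CalE(r)$. For $w\in W(r,n)$, the graded trace $P_w(q)$ is $z_w$ times the coefficient of $p_w$ in
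\[ \CalE(r)\prod_{i\leq n,\ \zeta\in\mu_r}(p_i(\zeta)\circ Z')
\left(\frac{p_i(\zeta)}{p_i(\zeta)\circ Z}\right)^{m_i(\zeta)+1}. \]
\end{theorem}
\noindent
Here each fraction is expanded as $1$ plus a series of homogeneous Laurent polynomials of positive degree. The series $Z$ is known from type $A$ (see \cite{kiem}), and a compositional identity related to the first assertion is given for $r=2$ in \cite{ps}. For $r=2$ and $w=1$, a different non-recursive formula appears in \cite{fpv}.

We turn to the zeros. The result of B\'erczi and Kiem \cite{bk} is as follows.

\begin{theorem}\label{bkthm}
The zeros of $P_{1,n}$ are simple, real and negative, and they strictly interlace those of $P_{1,n+1}$.
\end{theorem}

For $0<\kappa\leq1$, put $\sigma=\kappa/(1+\kappa)$ and
\[ \beta(\kappa):=\arg\bigl(1-\kappa-\kappa^{\sigma}e^{-i\pi\sigma}\bigr)\in(0,\pi). \]

\begin{theorem}\label{wreaththm}
Let $r\geq2$ and $n\geq1$. The zeros of $P_{r,n}$ are simple, real and negative. For $0<\kappa\leq1$, the number of zeros in $(-\kappa,0)$ differs from $n\beta(\kappa)/\pi$ by less than $2$.
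\end{theorem}
\noindent
Since the zeros are permuted by $q\mapsto1/q$, this gives their limiting distribution as $n\to\infty$. Neither the distribution nor the error bound depends on $r$. In type $B$ we also obtain the second half of Theorem \ref{bkthm}.

\begin{theorem}\label{interthm}
The zeros of $P_{2,n}$ strictly interlace those of $P_{2,n+1}$.
\end{theorem}
\noindent
We do not prove interlacing for $r\geq3$. Real-rootedness, on the other hand, holds without exception, and this is our main result.

\begin{theorem}\label{mainthm}
For every irreducible complex reflection group $W$, the zeros of $P_W$ are simple, real and negative.
\end{theorem}
\noindent
Pairing reciprocal zeros and applying Newton's inequalities, we get:

\begin{corollary}
For every such $W$, the polynomial $P_W$ is $\gamma$-positive, and the sequence $\dim H^{2k}(\Mbar_W,\C)/\binom{\ell-1}{k}$ is log-concave.
\end{corollary}

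\section{An Example}
Take $r=2$ and write $x_i=p_i(1)$. Let $w\in W(2,3)$ be a transposition, so that $p_w=x_1x_2$ and $z_w=8$. The relevant terms of the two factors in Theorem \ref{charthm} are
\[ \CalE(2)=1+\frac{x_1}{2}+\frac{q+1}{4}x_2+\frac{(q+1)^2}{8}x_1x_2+\cdots,\qquad
\prod=1+\frac q2x_2+\cdots. \]
Hence $P_w=(q+1)^2+2q=q^2+4q+1$, in agreement with \cite[\S3]{hen}.

Next, $P_{2,5}=1+122q+482q^2+122q^3+q^4$ vanishes at $q=-\kappa$ for $\kappa\approx0.0085$ and $\kappa\approx0.263$. At these points $5\beta(\kappa)/\pi$ is about $1.09$ and $2.04$. So the count in Theorem \ref{wreaththm} is already accurate for small $n$.

Real-rootedness does not extend to all graded traces. If $w\in W(3,3)$ is a $3$-cycle of type $\zeta\neq1$, then $P_w=1+q+q^2$.

\section{Proof of Theorem \ref{charthm}}
Put $H=\sum_{k\geq1}h_k$. Lehrer's formulas for the open varieties, in the form obtained in \cite[\S8]{hen}, say that
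\begin{align*}
(1+qp_1+q(q-1)\CalP(1))\circ H&=\sum_{k\geq0}q^kh_k,\\
(1+(q-1)\CalP(r))\circ H&=\exp\sum_{i,\zeta}\frac{q^i-1}{ri}\,p_i(\zeta)\qquad(r\geq2).
\end{align*}
The first gives $(p_1-\CalP(1))\circ H=Z$, so $\Pbar(1)\circ Z=H$ by Theorem \ref{henthm}. The second then gives
\[ (1+\Pbar(r))\circ Z=(1-\CalP(r)\circ H)^{-1}=\CalE(r). \]

We extract coefficients by Lagrange inversion, as Gessel and Labelle \cite{gl} do for ordinary cycle index series. Set the variables of degree greater than $n$ to zero, and list the others as $y_1,\dots,y_N$ in order of weakly increasing degree. Put $Z_j=y_j\circ Z$. Then $Z_j$ involves only $y_j,\dots,y_N$, and $\partial Z_j/\partial y_j=y_j\circ Z'$.

For an integer $k$, the coefficient of $y_j^{-1}$ in $Z_j^{k-1}\partial Z_j/\partial y_j$ is $\delta_{k,0}$. Indeed, this series is a $y_j$-derivative if $k\neq0$, and it is $y_j^{-1}+\partial\log(Z_j/y_j)/\partial y_j$ if $k=0$. Taking the coefficients of $y_1^{-1},y_2^{-1},\dots$ in that order, we find
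\[ [y_1^{-1}\cdots y_N^{-1}]\ \prod_jZ_j^{k_j-1}\frac{\partial Z_j}{\partial y_j}=\prod_j\delta_{k_j,0}. \]
Now write $1+\Pbar(r)=\sum_kc_k\prod y_j^{k_j}$ and $p_w=\prod y_j^{m_j}$. Then $\CalE(r)=\sum_kc_k\prod Z_j^{k_j}$. So the coefficient of $y_1^{-1}\cdots y_N^{-1}$ in $\CalE(r)\prod Z_j^{-m_j-1}\partial Z_j/\partial y_j$ is $c_m=P_w/z_w$, as required. \qed

\section{An Integral Formula}
From now on $r\geq2$ and $q=-\kappa$, where $0<\kappa\leq1$. We put
\[ L=\log\frac1\kappa,\quad s=\frac1{1+\kappa},\quad\sigma=1-s,\quad
\Lambda=\kappa^{1-1/r},\quad c=\Lambda e^{i\pi/r}. \]
Thus $\sigma\leq\frac12\leq s$. Define
\[ \psi(y)=\sigma e^{sy}+se^{-\sigma y}-1,\qquad F(y)=\frac{ce^{y/r}}{1+ce^{y/r}}. \]
On $\R$, the function $\psi$ is strictly convex with minimum $\psi(0)=0$, and $F'$ decays exponentially. So for $n\geq1$ the integral
\[ I_n(u):=\int_{-\infty}^\infty\frac{F'(y)\,dy}{(1+u\psi(y))^n} \]
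is holomorphic in $u\in\C\setminus(-\infty,0]$ and continuous in $(\kappa,u)$. Finally, let
\[ x_*=\frac{1-\kappa-\kappa^\sigma e^{-i\pi\sigma}}{\sigma},\qquad
R=(1-\kappa)\kappa^{-\sigma},\qquad u_*=\frac1{1-Re^{i\pi\sigma}}. \]
Then $\arg x_*=\beta=\beta(\kappa)$. Put $\theta=\arg u_*\in[0,\pi)$. Since $x_*u_*=\sigma^{-1}\kappa^\sigma e^{i\pi s}$, we have $\theta=\pi s-\beta<\pi s$.

\begin{proposition}\label{intprop}
For $n\geq1$,
\[ \frac{\sigma s^n}{r^nn!}\,P_{r,n}(-\kappa)=-\frac1{n\pi}\Im\bigl(x_*^{-n}I_n(u_*)\bigr). \]
If $\kappa=1$, then $x_*=2i$ and $I_n(u_*)$ is real.
\end{proposition}
\begin{proof}
In the first assertion of Theorem \ref{charthm}, set $p_1(1)=sz$ and the other variables to zero. The result is
\begin{equation}\label{geneqn}
\sigma+\sum_{n\geq1}\frac{\sigma s^n}{r^nn!}P_{r,n}(-\kappa)\,x(z)^n=f(z),
\end{equation}
where
\[ x(z)=\kappa(e^{sz}-1)-\kappa^{-1}(e^{-\sigma z}-1),\qquad
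f(z)=\frac{\kappa e^{z/r}}{1+\kappa e^{z/r}}. \]
By Lagrange inversion, the $n$th coefficient on the left is $\frac1n\operatorname{Res}_{z=0}f'(z)x(z)^{-n}$.

The function $x$ is increasing on $\R$, and $\Im x(z)>0$ for $0<\Im z\leq\pi$. So $0$ is its only zero in the strip $|\Im z|\leq\pi$. On this strip $f$ is holomorphic, and $f'x^{-n}\to0$ at both ends. The two boundary lines give conjugate integrals, so the residue is $-\frac1\pi\Im\int_{\R+i\pi}f'x^{-n}dz$. Substituting $z=L+i\pi+y$ gives $f(z)=F(y)$ and $x(z)=x_*(1+u_*\psi(y))$, whence the formula.

If $\kappa=1$, then $u_*=1$, $\psi$ is even, and $F'(-y)=\overline{F'(y)}$.
\end{proof}

We need some elementary bounds. For $\kappa\leq\frac16$, define $\delta\in(0,\frac\pi2)$ by
\[ \cot\delta=(L-1)/\pi. \]

\begin{proposition}\label{estprop}
\begin{enumerate}
\item If $\kappa\geq\frac16$ then $\theta<90^\circ$, and if $\kappa\geq\frac13$ then $\theta<70^\circ$.
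\item If $\kappa\leq\frac16$ then $\theta\leq\pi-\delta$.
\item If $L>2$ then $\beta<\pi/(L-2)$.
\item We always have $s\sigma|x_*|^2<1.7$. If $L\geq2$, then $s\sigma|x_*|^2$ is at most the decreasing function $e^{-L}((L-1)^2+10)$.
\end{enumerate}
\end{proposition}
\begin{proof}
From $\log(1-\kappa)\leq-\kappa-\kappa^2/2$ we get
\[ \log R\leq\sigma\bigl(L-(1+\kappa)(1+\kappa/2)\bigr). \]
For $\kappa\geq\frac13$ this gives $R<0.9$, so $\theta\leq\arcsin R<70^\circ$. For $\kappa\geq\frac16$ we have $L-1-\kappa-\pi^2\sigma/2<0$. As $\cos\pi\sigma\leq e^{-\pi^2\sigma^2/2}$, it follows that $R\cos\pi\sigma<1$. This proves (1).

For (2) we may assume $\theta>\pi/2$. Then $R>1$ and
\[ -\cot\theta=\frac{\cos\pi\sigma-R^{-1}}{\sin\pi\sigma}\leq(1-R^{-1})\cot\pi\sigma
\leq\frac{\log R}{\pi\sigma}\leq\frac{L-1}{\pi}. \]

If $L>2$, then $R-1\geq\log R\geq\sigma L-\kappa/(1-\kappa)\geq\sigma(L-2)$. Since $\tan\beta=\sin\pi\sigma/(R-\cos\pi\sigma)$, we get (3).

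Finally, using $0\leq1-\kappa^\sigma\leq\kappa L$,
\begin{align*}
s\sigma|x_*|^2&=\kappa^{-1}\bigl((1-\kappa-\kappa^\sigma)^2+4(1-\kappa)\kappa^\sigma\sin^2(\pi\sigma/2)\bigr)\\
&\leq\kappa\max\{1,(L-1)^2\}+10\sigma(1-2\sigma).
\end{align*}
This gives (4) for $L\geq2$. For $L\leq2$, use $\kappa\leq\sigma+2\sigma^2$ to bound the right side by $11\sigma-18\sigma^2\leq121/72$.
\end{proof}

\section{Inverse Functions and Complete Monotonicity}
For $t\geq0$, let $a(t)\geq0$ and $-b(t)\leq0$ be the real solutions of $\psi(y)=t$. We use two standard facts, for which see \cite[Chapters 1 and 6]{ssv}.

First, a function $g$ on $(0,\infty)$ is \emph{completely monotone} if $(-1)^kg^{(k)}\geq0$ for all $k\geq0$. By Bernstein's theorem, these are the Laplace transforms of positive measures on $[0,\infty)$. They are closed under products.

Second, suppose that $g$ is holomorphic on $\C\setminus(-\infty,0]$, is positive on $(0,\infty)$, and preserves the upper half-plane. Then $\arg g(t)$ lies between $0$ and $\arg t$. We call such a $g$ a \emph{positive Pick function}.

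\begin{proposition}\label{invprop}
\begin{enumerate}
\item If $g$ is completely monotone, so are $g\circ a$ and $g\circ b$.
\item The function $b$ extends holomorphically to $\Re t>0$. There $\Re b\geq0$, and $-\pi/(2\sigma)\leq\Im b\leq0$ when $\Im t\leq0$.
\item The function $a$ extends holomorphically to $\C\setminus(-\infty,0]$, with $\Re a>0$. Moreover $e^{sa}$, $e^{a/r}-1$ and $(1-e^{-a/r})^2$ are positive Pick functions.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $b'=\Phi\circ b$, where $\Phi(y)=e^{-\sigma y}/(s\sigma(1-e^{-y}))$ is completely monotone. So $-(g\circ b)'=(-g'\Phi)\circ b$, and $-g'\Phi$ is again completely monotone. Induction on the order of the derivative proves (1) for $b$. For $a$, exchange $s$ and $\sigma$.

By (1), $(e^{\sigma b})'=1/(s(1-e^{-b}))$ is the Laplace transform of a positive measure $\nu$. Hence $e^{\sigma b}=1+\int\lambda^{-1}(1-e^{-\lambda t})\,\nu(d\lambda)$ extends to $\Re t>0$ with real part at least $1$. This extends $b$, with $\Re b\geq0$ and $|\Im b|\leq\pi/(2\sigma)$. Since $t=\psi(-b)$, the value $b(t)$ is real only for real $t$. As $b'>0$ on the real axis, $\Im b$ has the sign of $\Im t$. This proves (2).

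For (3), fix $t$ with $\Im t>0$, and consider the rectangle $0\leq\Re y\leq N$, $0\leq\Im y\leq\pi/s$ with $N$ large. On its bottom and top sides $\Im\psi\leq0$. The same holds on its left side, since $\sigma\sin s\eta\leq s\sin\sigma\eta$ for $0\leq\eta\leq\pi/s$. On its right side $\psi-t=\sigma e^{sy}(1+o(1))$. So $\psi-t$ winds once around $0$ along the boundary.

Therefore $\psi(y)=t$ has exactly one solution with $\Re y>0$ and $0<\Im y<\pi/s$, and it is simple. This solution is holomorphic in $t$. By uniqueness it agrees near $(0,\infty)$ with the local continuation of $a$, and we extend it to the lower half-plane by reflection. Since $1/r\leq s$, for $\Im t>0$ both $e^{sa}$ and $e^{a/r}$ lie in the upper half-plane, and $1-e^{-a/r}$ lies in the open first quadrant.
\end{proof}

Write $I_n=I_n^++I_n^-$ for the parts of the integral over $y>0$ and $y<0$. Substitute $t=\psi(y)$, integrate by parts, and rotate the path to the ray $t=T/u$, $T>0$. This gives
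\begin{equation}\label{roteqn}
\begin{split}
I_n^+(u)&=n\int_0^\infty\bigl(F(a(T/u))-F(0)\bigr)\frac{dT}{(1+T)^{n+1}},\\
I_n^-(u)&=n\int_0^\infty\bigl(F(0)-F(-b(T/u))\bigr)\frac{dT}{(1+T)^{n+1}}.
\end{split}
\end{equation}
Each formula is valid provided that $F(a(t))$, respectively $F(-b(t))$, is holomorphic and bounded on the sector swept out.

When the second rotation is not available, we use Laplace transforms instead. Let $\tau$ be a positive random variable with density $\tau^{n-1}e^{-\tau}/(n-1)!$, and put $v=\tau u$. For $\lambda>0$,
\begin{equation}\label{lapeqn}
\int_0^\infty\frac{e^{-\lambda t}\,dt}{(1+ut)^n}=\Ex\,\frac1{\lambda+v}.
\end{equation}
This holds for $u>0$ by Fubini's theorem, and for all $u\notin(-\infty,0]$ by analytic continuation. We will apply it to
\begin{equation}\label{minuseqn}
I_n^-(u)=-\int_0^\infty\frac{d}{dt}F(-b(t))\,\frac{dt}{(1+ut)^n}.
\end{equation}

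\section{Non-vanishing of the Integral}
We begin with the formula
\[ \Re\frac{Y}{1+Y}=\frac12-\frac{1-|Y|^2}{2|1+Y|^2}. \]
Since $|c|=\Lambda\leq1$ and $\Re c\geq0$, it shows that for $Y\neq-1$,
\begin{equation}\label{compeqn}
\begin{split}
\Re\frac Y{1+Y}>\Re F(0)&\quad\text{if }|Y|>\Lambda\text{ and }\cos\arg Y\geq\cos\tfrac\pi r,\\
\Re\frac Y{1+Y}\leq\Re F(0)&\quad\text{if }|Y|\leq\Lambda\text{ and }\cos\arg Y\leq\cos\tfrac\pi r.
\end{split}
\end{equation}
If $-\pi<\arg t\leq0$, Proposition \ref{invprop}(3) gives $-2\pi<s^{-1}\arg t\leq\Im a(t)\leq0$. So the first line of \eqref{compeqn} applies to $Y=ce^{a(t)/r}$, and $F(a(t))$ is bounded. By \eqref{roteqn},
\begin{equation}\label{pluseqn}
\Re I_n^+(u)>0\qquad\text{for }0\leq\arg u<\pi.
\end{equation}

\begin{proposition}\label{threeprop}
If $r\geq3$, then $I_n(u_*)\neq0$ and $-\pi+\frac{\pi}{2r}<\arg I_n(u_*)<\pi$.
\end{proposition}
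\begin{proof}
First let $\kappa\geq\frac16$, so that $\theta<\pi/2$ and $\sigma\geq\frac17$. For $-\theta\leq\arg t\leq0$, Proposition \ref{invprop}(2) shows that $Y=ce^{-b(t)/r}$ satisfies
\[ |Y|\leq\Lambda,\qquad\frac\pi r\leq\arg Y\leq\frac{9\pi}{2r}\leq2\pi-\frac\pi r. \]
Also $F(-b(t))$ is bounded on this sector, because either $\Lambda<1$, or $\kappa=1$ and $\theta=0$. So $\Re I_n^-(u_*)\geq0$ by \eqref{roteqn} and \eqref{compeqn}. With \eqref{pluseqn} this gives $\Re I_n(u_*)>0$.

Now let $\kappa\leq\frac16$. We claim that
\begin{equation}\label{halfeqn}
\Re\bigl(e^{i(\pi-\delta)/2}I_n^\pm(u_*)/F(0)\bigr)>0
\end{equation}
for both signs. This suffices, since $\frac\pi{2r}\leq\arg F(0)\leq\frac\pi r$.

For the plus sign, write
\[ \frac{F(a)-F(0)}{F(0)}=\frac{1-e^{-a/r}}{e^{-a/r}+c}. \]
Let $\arg t=-\theta$. By Proposition \ref{invprop}(3), the numerator has argument in $[-\theta/2,0]$. As $\theta<\pi s$, both terms of the denominator have argument in $[0,\pi/r]$. Since $\theta\leq\pi-\delta$, multiplying the quotient by $e^{i(\pi-\delta)/2}$ puts its argument in $[-\pi/3,\pi/2)$. Now apply \eqref{roteqn}.

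For the minus sign, write
\[ \frac{F(0)-F(-b)}{F(0)}=\sum_{j\geq0}(-c)^j\bigl(e^{-jb/r}-e^{-(j+1)b/r}\bigr). \]
By Proposition \ref{invprop}(1), $e^{-b(t)/r}=\Ex\,e^{-tS}$ for a positive random variable $S$. Let $S_j$ be a sum of $j$ copies of $S$, where the copies, $S$ and $\tau$ are all independent. Then \eqref{lapeqn} and \eqref{minuseqn} give
\begin{align*}
\frac{I_n^-(u_*)}{F(0)}
&=\sum_{j\geq0}(-c)^j\,\Ex\left[\frac{S_j+S}{v+S_j+S}-\frac{S_j}{v+S_j}\right]\\
&=\Ex\left[\frac S{v+S}\Bigl(1+\sum_{j\geq1}(-c)^j\,\frac v{v+S_j}\cdot\frac{v+S}{v+S+S_j}\Bigr)\right].
\end{align*}
Both $v$ and $v+S$ have argument in $[0,\pi-\delta]$. So each of the last two fractions has modulus at most $1/\sin\delta$, and the left side of \eqref{halfeqn} is at least
\[ \left(\sin\frac\delta2-\frac{\Lambda}{(1-\Lambda)\sin^2\delta}\right)\Ex\,\frac S{|v+S|}. \]
Now $\sin\frac\delta2\geq\frac12\sin\delta$ and $\Lambda\leq e^{-2L/3}$. So it is enough to show that
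\[ e^{2L/3}-1>2\bigl(1+(L-1)^2/\pi^2\bigr)^{3/2}\qquad\text{for }L\geq\log6. \]
At $L=\log6$ the left side exceeds $2.3$ and the right side is below $2.2$. The logarithmic derivative of the left side exceeds $2/3$, while that of the right side is at most $3/(2\pi)$.
\end{proof}

For $r=2$ we prove more, with type $D$ in mind. Define $\delta_0\in(0,\frac\pi2]$ by
\[ \sin^2\delta_0=1/\max\{1,\,2\sinh(L/2)\}. \]
For $\kappa\leq\frac16$, put $\rho(L)=\sin\delta_0/\sin\delta$, so that
\[ \rho(L)^2=\frac{1+(L-1)^2/\pi^2}{2\sinh(L/2)}. \]
The logarithmic derivative of this expression is less than $\frac1\pi-\frac12$. So $\rho$ is decreasing, and $\rho\leq\rho(\log6)<1$. By concavity of the sine,
\begin{equation}\label{gapeqn}
\delta_0\leq\rho(L)\,\delta\qquad(\kappa\leq\tfrac16).
\end{equation}
With Proposition \ref{estprop}, this shows that $\theta<\pi-\delta_0$ for every $\kappa$.

\begin{proposition}\label{twoprop}
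Let $r=2$.
\begin{enumerate}
\item If $0\leq\arg u\leq\pi-\delta_0$, then $\Re I_n(u)>0$. In particular, $\Re I_n(u_*)>0$.
\item If $-\pi/6\leq\arg u\leq0$, then $I_n(u)\neq0$ and $-\pi/4\leq\arg I_n(u)\leq2\pi/3$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $t>0$, put $U=\sqrt\kappa\,e^{-b/2}$. Then $1+t=se^{\sigma b}(1+U^2)$, so
\begin{equation}\label{twoeqn}
F(-b)=\frac{iU+U^2}{1+U^2}=\frac{i\sqrt{s\sigma}\,e^{-(1/2-\sigma)b}+\sigma e^{-sb}}{1+t}.
\end{equation}
This simplification of the denominator is also used in \cite{fpv}. By Proposition \ref{invprop}(1), the imaginary and real parts of \eqref{twoeqn} are completely monotone. Let $\nu_1$ and $\nu_2$ be the positive measures whose Laplace transforms are minus their derivatives. By \eqref{lapeqn} and \eqref{minuseqn},
\begin{equation}\label{nueqn}
I_n^-(u)=\Ex\int\frac{i\,\nu_1(d\lambda)+\nu_2(d\lambda)}{\lambda+v}.
\end{equation}

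By \eqref{pluseqn}, for (1) we need only show that $\Re I_n^-(u)\geq0$. This is clear from \eqref{nueqn} if $\arg u\leq\pi/2$. Otherwise $\delta_0<\pi/2$, so $\kappa<1$. The ratio of the derivatives of the real and imaginary parts of \eqref{twoeqn} is $2U/(1-U^2)$. This is completely monotone in $t$, and its value at $t=0$ is $1/\sinh(L/2)=2\sin^2\delta_0$. Hence there is a random variable $S\geq0$ such that
\[ I_n^-(u)=\Ex\int\left(\frac i{\lambda+v}+\frac{2\sin^2\delta_0}{\lambda+v+S}\right)\nu_1(d\lambda). \]
Put $\eta=\arg(\lambda+v)\in[0,\pi-\delta_0]$. If $\eta\leq\pi/2$, both terms have nonnegative real part. If $\eta>\pi/2$, we use the inequality $\Re(1/\xi)\geq-1/(2\Im\xi)$, valid for $\Im\xi>0$. It shows that the integrand has real part at least
\[ \frac1{|\lambda+v|}\left(\sin\eta-\frac{\sin^2\delta_0}{\sin\eta}\right)\geq0. \]

In case (2), \eqref{nueqn} puts $I_n^-(u)$ in the sector $0\leq\arg\leq2\pi/3$. Also
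\[ F(a)-F(0)=\frac1{1+c}\cdot\frac\xi{1+\xi},\qquad\xi=F(0)(e^{a/2}-1). \]
For $0\leq\arg t\leq\pi/6$ we have $0\leq\arg\xi\leq2\pi/3$, by Proposition \ref{invprop}(3). So $\xi/(1+\xi)$ is bounded, nonzero, and in the same sector. Since $0\leq\arg(1+c)\leq\pi/4$, \eqref{roteqn} shows that $I_n^+(u)$ is a nonzero element of the sector $-\pi/4\leq\arg\leq2\pi/3$. This sector has opening less than $\pi$, and (2) follows.
\end{proof}

\section{Proof of Theorems \ref{wreaththm} and \ref{interthm}}
\begin{proof}[Proof of Theorem \ref{wreaththm}]
By Propositions \ref{threeprop} and \ref{twoprop}, the principal argument of $I_n(u_*)$ always lies in $(-\pi+\frac\pi{2r},\pi)$. So
\[ \phi(\kappa):=n\beta(\kappa)-\arg I_n(u_*) \]
is continuous on $(0,1]$. By Proposition \ref{intprop}, $P_{r,n}(-\kappa)$ is a positive multiple of $\sin\phi(\kappa)$, and $\phi(1)=n\pi/2$. By Proposition \ref{estprop}(3), $\beta\to0$ as $\kappa\to0$, so $\phi(\kappa)<\pi$ for small $\kappa$.

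Hence $\phi$ takes each value $j\pi$ with $1\leq j<n/2$ somewhere in $(0,1)$. This gives $\lfloor(n-1)/2\rfloor$ distinct zeros of $P_{r,n}$ in $(-1,0)$. Their reciprocals are also zeros, and so is $-1$ when $n$ is even. We have found $n-1$ distinct negative zeros, which is the degree.

As there are no more zeros, $\phi$ takes each of these values exactly once on $(0,1)$, and takes no other multiple of $\pi$ there. So the number of zeros in $(-\kappa,0)$ is the number of integers $j\geq1$ with $j\pi<\phi(\kappa)$. Since $|\phi-n\beta|<\pi$, the last assertion follows.
\end{proof}

For interlacing we use Rolle's theorem in an auxiliary variable, as in \cite{bk}. Our auxiliary functions are not polynomials, so we bound the number of their zeros by the argument principle.

\begin{proof}[Proof of Theorem \ref{interthm}]
Let $r=2$. For $m\geq1$ put $f_m=(x'(z)^{-1}\frac d{dz})^mf$. By \eqref{geneqn}, $f_m(0)$ is a positive multiple of $P_{2,m}(-\kappa)$. On the strip $|\Im z|\leq\pi$, the only singularities of $f_m$ are poles of order $2m-1$ at $L\pm i\pi$. We follow $\arg f_m$ along the upper half of the boundary of a long rectangle in this strip, indented below $L+i\pi$.

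At the right and left ends, $f_m$ is asymptotic to nonzero multiples of $e^{-(1/2+ms)z}$ and $e^{(1/2+m\sigma)z}$ respectively. In the limit the ends contribute $-(m+1)\pi$, and the indentation contributes $(2m-1)\pi$.

On the two horizontal pieces, $f_m$ is a constant multiple of the $m$th derivative of $F(a(t))$ or of $F(-b(t))$. Both $\Re F(-b)$ and $1-\Re F(a)=se^{-\sigma a}/(1+t)$ are completely monotone and nonconstant. So each of these $m$th derivatives stays off the imaginary axis. As $t\to0$, its direction tends to that of $\pm F'(0)$, and $\Re F'(0)=s\sigma\neq0$. Hence each horizontal piece contributes less than $\pi$.

The total is less than $m\pi$. By conjugation symmetry, $f_m$ has at most $m-1$ zeros in the strip, counted with multiplicity. On the real line $f_m$ tends to $0$ at $\pm\infty$. Rolle's theorem and induction now show that $f_m$ has exactly $m-1$ real zeros, all simple, and that $f_{m+1}$ has exactly one zero in each complementary interval. Each zero of $f_{m+1}$ is thus a nondegenerate local maximum of $|f_m|$, and $f_mf_{m+2}<0$ there.

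Taking $z=0$, we see that $P_{2,m}P_{2,m+2}<0$ at every zero of $P_{2,m+1}$ in $[-1,0)$. By palindromicity this holds at all its zeros. Suppose that the zeros of $P_{2,m}$ strictly interlace those of $P_{2,m+1}$, as is vacuously true for $m=1$. Then $P_{2,m+2}$ alternates in sign at the zeros of $P_{2,m+1}$ and is negative at the largest. Since it is monic, the next interlacing follows.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}
We go through the Shephard--Todd classification. The symmetric groups are covered by Theorem \ref{bkthm}. If $p<r$, then $G(r,p,n)$ has the same hyperplanes as $W(r,n)$. If $r\geq3$, then $G(r,r,n)$ has the same irreducible intersections of codimension at least $2$ as $W(r,n)$, and hence the same compactification (compare \cite{gaiffi}). These cases are covered by Theorem \ref{wreaththm}. There remain $D_n=G(2,2,n)$ and the exceptional groups.

\begin{proposition}
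If $n\geq9$, the zeros of $P_{D_n}$ are simple, real and negative.
\end{proposition}
\begin{proof}
We use the identity
\begin{equation}\label{deqn}
P_{D_n}=P_{2,n}-\binom n2\,q\,P_{2,n-2}\qquad(n\geq4),
\end{equation}
which is the non-equivariant form of the type $D$ theorem of \cite{ps}. Put $r=2$ and $\varepsilon=s\sigma x_*^2/8$. By Proposition \ref{intprop}, $P_{D_n}(-\kappa)$ is a positive multiple of $-\Im(x_*^{-n}J)$, where
\[ J=I_n(u_*)+\tfrac n{n-2}\,\varepsilon\,I_{n-2}(u_*). \]
We claim that
\begin{equation}\label{domeqn}
\tfrac n{n-2}\,|\varepsilon I_{n-2}(u_*)|<|I_n(u_*)|\qquad\text{for }0\leq L\leq n+2.
\end{equation}

By Proposition \ref{twoprop}, the function $\xi\mapsto\log I_m(e^\xi)$ maps the strip $-\pi/6<\Im\xi<\pi-\delta_0$ into a horizontal strip of width $7\pi/6$. Suppose that
\begin{equation}\label{distEqn}
0<d\leq20^\circ\qquad\text{and}\qquad d\leq\pi-\delta_0-\theta.
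\end{equation}
Then $\log u_*$ lies in a substrip of width $2\pi/3$, at distance at least $d$ from its edges. The Schwarz--Pick lemma gives
\[ \left|\frac{u_*I_m'(u_*)}{I_m(u_*)}\right|\leq\frac7{4\sin(3d/2)}\leq A:=\frac{70^\circ}{d}. \]
Differentiating under the integral sign shows that $uI_m'=m(I_{m+1}-I_m)$. So if $A<n-2$,
\[ \left|\frac{I_n(u_*)}{I_{n-2}(u_*)}\right|\geq B:=\Bigl(1-\frac A{n-2}\Bigr)\Bigl(1-\frac A{n-1}\Bigr). \]
As $n\geq9$, it suffices to have $B>\frac97|\varepsilon|$. The following choices of $d$ achieve this. The last column comes from Proposition \ref{estprop}(4).
\[ \begin{array}{c|c|c|c}
\text{range of }L&d&B\geq&\frac97|\varepsilon|\leq\\\hline
{[0,\,2.4]}&20^\circ&0.281&0.274\\
{[2.4,\,4]}&17^\circ&0.199&0.175\\
{[4,\,7]}&13^\circ&0.075&0.056\\
{[7,\,n+2]}&108^\circ/(n+1)&0.014&0.007
\end{array} \]

We must check \eqref{distEqn}. In the first row there are three cases. If $\kappa\geq\frac13$, then $\theta<70^\circ$ and $\delta_0\leq90^\circ$. If $\frac16\leq\kappa\leq\frac13$, then $\theta<90^\circ$ and $\delta_0<70^\circ$. If $\log6\leq L\leq2.4$, then $\delta>65^\circ$ and $\delta_0<45^\circ$.

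In the other rows, $\pi-\delta_0-\theta\geq(1-\rho(L))\delta$ by \eqref{gapeqn}. Both $\rho$ and $\delta$ decrease with $L$. At the left endpoints, $\rho$ is less than $0.631$, $0.514$ and $0.375$ respectively. At the right endpoints, $\delta$ exceeds $46.3^\circ$, $27.6^\circ$ and $174^\circ/(n+1)$ respectively. This proves \eqref{domeqn}.

Since $\Re I_n(u_*)>0$, \eqref{domeqn} shows that $J\notin(-\infty,0]$. So $\phi=n\beta-\arg J$ is continuous for $e^{-n-2}\leq\kappa\leq1$, and $P_{D_n}(-\kappa)$ is a positive multiple of $\sin\phi$. At $\kappa=1$, $J$ is real, so $\phi=n\pi/2$. At $\kappa=e^{-n-2}$ we have $\phi<2\pi$, by Proposition \ref{estprop}(3).

Choose $\kappa_0$ with $\pi<\phi(\kappa_0)<2\pi$. Then $P_{D_n}(-\kappa_0)<0<P_{D_n}(0)$, so there is a zero in $(-\kappa_0,0)$. The values $\phi=j\pi$ with $2\leq j<n/2$ give further zeros in $(-1,-\kappa_0)$. We thus have $\lfloor(n-1)/2\rfloor$ distinct zeros in $(-1,0)$, and palindromicity supplies the rest.
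\end{proof}

Next suppose that $W$ has rank $\ell\leq4$. For $\ell\leq2$ there is nothing to prove. Let $N$ be the number of irreducible $X\neq0$ of codimension at least $2$. Since $\Mbar_W$ is obtained from $\Pp(V)$ by $N$ blow-ups, $P_W$ is $1+(N+1)q+q^2$ for $\ell=3$, and $(1+q)(1+Nq+q^2)$ for $\ell=4$. By irreducibility, $V$ has a basis of roots in which each root after the first is non-orthogonal to an earlier one. These pairs give $\ell-1$ irreducible intersections of codimension $2$. So $N\geq\ell-1$, and the zeros are simple and negative.

This leaves $D_5,\dots,D_8$, $G_{33}$, $G_{34}$, $E_6$, $E_7$ and $E_8$, for which we compute $P_W$. Yuzvinsky's basis \cite{yuz} of the cohomology is indexed by nested sets $\mathcal S$ of irreducible intersections, with an exponent $e_X$ for each $X\in\mathcal S$ satisfying
\[ 0<e_X<\dim\Bigl(\bigcap_{X'\in\mathcal S,\ X'\supsetneq X}X'\Bigr)-\dim X. \]
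Such an element has degree $2\sum e_X$. Group the basis elements according to the intersection of the nonzero members of $\mathcal S$. This gives
\[ P_W=\sum_{W'}(1+q+\dots+q^{k-1})\,Q_{W'},\qquad
Q_W=\sum_{W'}(q+\dots+q^{k-1})\,Q_{W'}. \]
Here $W'$ runs over the proper parabolic subgroups and $k=\ell-\operatorname{rk}W'$. The second formula defines $Q$ on irreducible groups, and $Q$ is extended multiplicatively, with value $1$ on the trivial group.

Since $Q$ vanishes in rank one, only subgroups without a factor of rank one contribute. The numbers of nontrivial such subgroups in the exceptional groups are as follows (see \cite[Appendix C]{ot}), where $K_m=G(3,3,m)$.
\begin{itemize}
\item[$G_{33}$:] $240A_2$, $540A_3$, $40K_3$, $216A_4$, $45D_4$, $40K_4$.
\item[$G_{34}$:] $1680A_2$, $11340A_3$, $560K_3$, $30240A_2^2$, $27216A_4$, $2835D_4$, $1680K_4$, $45360A_2A_3$, $18144A_5$, $3402D_5$, $672K_5$, $126G_{33}$.
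\item[$E_6$:] $120A_2$, $270A_3$, $120A_2^2$, $216A_4$, $45D_4$, $36A_5$, $27D_5$.
\item[$E_7$:] $336A_2$, $1260A_3$, $3360A_2^2$, $2016A_4$, $315D_4$, $5040A_2A_3$, $1344A_5$, $378D_5$, $2016A_2A_4$, $288A_6$, $63D_6$, $28E_6$.
\item[$E_8$:] $1120A_2$, $7560A_3$, $67200A_2^2$, $24192A_4$, $3150D_4$, $302400A_2A_3$, $40320A_5$, $7560D_5$, $151200A_3^2$, $241920A_2A_4$, $50400A_2D_4$, $34560A_6$, $3780D_6$, $1120E_6$, $120960A_3A_4$, $30240A_2D_5$, $8640A_7$, $1080D_7$, $120E_7$.
\end{itemize}
For an irreducible group of rank $\ell\geq2$, the polynomial $Q=q+\dots+q^{\ell-1}$ is palindromic. For $\ell\leq7$ it is therefore determined by its coefficients of $q^2$ and $q^3$. The ones needed are
\[ \begin{gathered}
A_4:11,\quad D_4:17,\quad K_4:43,\\
A_5:36,\quad D_5:91,\quad K_5:246,\quad G_{33}:821,\\
A_6:(92,407),\quad D_6:(332,1832),\quad E_6:(652,3922),\\
A_7:(211,2437),\quad D_7:(1072,18208),\quad E_7:(5650,123901).
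\end{gathered} \]
From these data, and from \eqref{geneqn} and \eqref{deqn} in type $D$, we obtain:
\[ \begin{array}{c|rrr}
W&\gamma_1&\gamma_2&\gamma_3\\\hline
D_5&108&180&\\
D_6&365&2616&\\
D_7&1137&22522&20160\\
D_8&3428&153680&513120\\
G_{33}&1118&4020&\\
G_{34}&67651&1581184&\\
E_6&710&5796&\\
E_7&6023&169200&204120\\
E_8&133196&11711904&63525600
\end{array} \]
In every row, $\gamma_i^2>4\gamma_{i-1}\gamma_{i+1}$ for all $i$. A polynomial with positive coefficients satisfying these inequalities has simple negative zeros \cite{kurtz}, so this is true of $\sum\gamma_it^i$. Each such zero $t$ gives two distinct negative zeros of $P_W$, namely the solutions of $q=t(1+q)^2$. Together with $-1$ when $\ell$ is even, these are $\ell-1$ distinct zeros. This completes the proof of Theorem \ref{mainthm}. \qed

\end{document}
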